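\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\begin{frontmatter}
\title{Exact frequency band gaps of prestressed tensegrity chains at arbitrary wave amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work determines the frequencies at which a prestressed tensegrity chain can transmit energy through time-periodic motions, with no restriction on their amplitude. The chain is monoatomic or biatomic, and its units follow any increasing force law in compression and carry no tension. We prove that the nonlinear band edge is the supremum $\Omega$ of the frequencies of a one-degree-of-freedom oscillator whose mean force equals the global prestress. Above $\Omega$, the transmitted power decays exponentially with the length of the chain, uniformly over all excitations. Every frequency below $\Omega$, including those in the gap between the acoustic and optical branches, is carried by a travelling wave with nonzero power. If the linear cut-off frequency of each unit is a concave function of the precompression, then $\Omega$ equals the linear band edge and the linear attenuation rate holds at every amplitude. This case includes precompressed Hertzian chains. For tensegrity prisms under small prestress, $\Omega$ exceeds the linear edge by at most $2.2\%$. The two edges coincide when the global prestress dominates the local one, and they separate, in a monoatomic chain, when the local prestress dominates.
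\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

Periodic lattices stop mechanical waves in certain frequency ranges, and lattices with tensegrity architecture allow these ranges to be moved by prestress. Amendola et al.\ \cite{A18} showed this for chains of tensegrity prisms and lumped masses. Their linearized band edges depend on the prestrain of the strings (local prestress) and on the axial precompression (global prestress). Prestress tuning has also been studied in other tensegrity architectures \cite{Pal,Kru,Liu} and observed in experiments \cite{Paj}. These band structures describe infinitesimal oscillations, although the tuning itself relies on a strong nonlinearity. Ref.\ \cite{A18} found by simulation that the upper gap of one stiffening chain survives at one moderate amplitude, and left the large-strain regime as an open problem.

A linear gap need not survive in a nonlinear lattice. Above a threshold amplitude, a chain driven in its gap may start to conduct. This effect, called supratransmission, has been analyzed through reduced models and simulations \cite{GL,KLR,Ahm}. Amplitude-dependent band edges are usually approximated by perturbation or harmonic balance methods \cite{Nar}. The idea that the out-of-phase nonlinear normal mode bounds the propagation zone appears in the study of uncompressed granular chains by Jayaprakash et al.\ \cite{Jay}. Among rigorous results, Deift, Kriecherbauer and Venakides \cite{DKV} constructed periodic responses of weakly driven lattices. James \cite{Jam} gave the criterion for the existence of small breathers just above the band edge, and James, Kevrekidis and Cuevas \cite{JKC} excluded breathers in Hertzian chains without precompression. Periodic travelling waves of large amplitude are known in monoatomic chains \cite{FV,Her}, and travelling waves of granular dimers are constructed in \cite{BP}. We know of no result that locates the band edge of a precompressed chain for periodic motions of arbitrary shape and size.

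The present work gives such a result for the monoatomic and biatomic chains of \cite{A18}. We compare every periodic motion with an out-of-phase standing wave by rearranging it in time, and obtain the exact band edge (Theorem \ref{main}). The argument adapts Talenti's symmetrization estimate \cite{Tal}, Baernstein's star function \cite{Bae} and the single-crossing criterion of Karlin and Novikoff \cite{KN}. A second comparison, with a linear chain, gives explicit attenuation bounds (Theorem \ref{lin}). We use them to find how the nonlinear edge depends on the two kinds of prestress (Theorem \ref{prism}).

Sect.\ \ref{model} describes the model and states the main result, which is proved in Sect.\ \ref{proofs}. Sect.\ \ref{tuning} applies it to tensegrity prisms. Sect.\ \ref{concl} summarizes the findings and their limits.

\section{Periodic motions of 1D tensegrity chains}\label{model}

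We consider $N$ discs of mass $M$ with axial displacements $u_1,\dots,u_N$. Unit $n$ is a massless spring between discs $n$ and $n+1$. Its shortening is $\delta_n=u_n-u_{n+1}$, and it carries the compressive force $f_n=\cF_{i(n)}(\delta_n)$. Here $i(n)=1$ for odd $n$ and $i(n)=2$ for even $n$, and we write $i'=3-i$. The laws $\cF_1,\cF_2$ depend on the local prestress and coincide in a monoatomic chain. We take the contact between units and discs to be unilateral, and assume throughout:
\begin{itemize}
\item[(H)] $\cF_i$ is locally Lipschitz on $\mathbb R$, vanishes for $\delta\le0$, and is strictly increasing and unbounded for $\delta\ge0$.
\end{itemize}
A law given on a finite working range can be continued in any way compatible with (H). The conclusions of Sect.\ \ref{chains} do not depend on the continuation.

The equations of motion are
\begin{equation}\label{newton}
M\ddot u_n=f_{n-1}-f_n,\qquad n=1,\dots,N .
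\end{equation}
The end forces $f_0(t),f_N(t)\ge0$ are arbitrary continuous functions. They may be exerted by a driver, an absorber, or the remainder of a longer chain.

A \emph{motion of frequency $\omega$} is a solution in which all displacements and forces have period $2\pi/\omega$. It may contain any harmonics and any episodes of lost contact. Let $\av{\cdot}$ denote the time average. By \eqref{newton}, $\av{f_n}$ does not depend on $n$. This common value is the global prestress, and we only consider motions for which it equals a given $F_0>0$. The static shortenings $\delta_{0,i}$ are defined by $\cF_i(\delta_{0,i})=F_0$. We assume that the tangent stiffnesses $k_i=\cF_i'(\delta_{0,i})$ exist and are positive. Every $\delta_n$ passes through its static value during a period, because $f_n$ passes through its mean.

We use the time variable $\theta=\omega t$ and put $\mu=M\omega^2$. Let $g_n$ be the zero-mean periodic function with $g_n'=f_n-F_0$. Integration of \eqref{newton} gives
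\begin{equation}\label{first}
\mu u_n'=g_{n-1}-g_n,\qquad \mu\delta_n'=g_{n-1}-2g_n+g_{n+1}.
\end{equation}
Conversely, periodic shortenings that have mean force $F_0$ and satisfy the second equation define a motion through the first one.

We measure the size of a motion by the stroke $\osc\delta_n=\max\delta_n-\min\delta_n$ and by
\[
a_n=\av{|f_n-F_0|},\qquad G_n=\av{g_n^2}^{1/2}.
\]
The function $g_n$ is the averaged convolution of $f_n$ with the sawtooth equal to $\pi-\theta$ on $(0,2\pi)$. Since $f_n\ge0$, Minkowski's inequality gives
\begin{equation}\label{apriori}
a_n\le2F_0,\qquad |g_n|\le\pi F_0,\qquad G_n\le\pi F_0/\sqrt3<2F_0 .
\end{equation}
The transmitted power $J=\av{f_{n-1}\dot u_n}$ does not depend on $n$, since $\av{\ddot u_n\dot u_n}=\langle f_n\dot\delta_n\rangle=0$. From \eqref{first} and $\osc g_{n-1}\le\pi a_{n-1}$ we get
\begin{equation}\label{flux}
J=\frac{\av{g_n'\,g_{n-1}}}{M\omega},\qquad |J|\le\frac{\pi\,a_{n-1}a_n}{2M\omega}.
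\end{equation}

\subsection{Linear band edges}

Order the units so that $k_1\le k_2$. The linearized chain has a gap $2k_1<M\omega^2<2k_2$ between its acoustic and optical branches, and an upper gap $\omega>\omega_c$, where
\[
M\omega_c^2=2(k_1+k_2).
\]
For stiffnesses $K_1,K_2>0$ with $\mu>2(K_1+K_2)$, we define $\alpha_i>0$ and $\gamma(K_1,K_2)>0$ by
\begin{equation}\label{gamma}
\alpha_i=\mu/K_i-2,\qquad 2\cosh\gamma=\sqrt{\alpha_1\alpha_2}.
\end{equation}
This is possible because $\alpha_1\alpha_2-4=\mu(\mu-2K_1-2K_2)/(K_1K_2)$. The number $\gamma(k_1,k_2)$ is the linear attenuation per unit in the upper gap.

\subsection{Nonlinear band edge}

A \emph{standing wave} is a nonconstant motion in which all odd units have the same shortening $\delta(t)$ and all even units have shortening $D-\delta(t)$, with $D$ constant. It satisfies
\begin{equation}\label{sw}
M\ddot\delta=-2\,[\cF_1(\delta)-\cF_2(D-\delta)],\qquad\av{\cF_1(\delta)}=F_0 .
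\end{equation}
Its frequency is understood to be $2\pi$ divided by its least period. We define
\[
\Omega=\sup\{\text{frequencies of standing waves}\}.
\]
We let $A(\omega)$ be the supremum of the strokes of the standing waves of frequency $\omega$, with $A(\omega)=0$ if there are none.

These quantities are given by quadratures. Put $W(\delta)=\int_0^\delta\cF_1+\int_0^{D-\delta}\cF_2$, so that $E=M\dot\delta^2/4+W$ is conserved. Then $2\pi/\Omega$ is the infimum of
\[
\sqrt M\int_{W<E}\frac{d\delta}{\sqrt{E-W}}
\qquad\text{over all $D$ and $E>\min W$ with}\qquad
\int_{W<E}\frac{\cF_1(\delta)-F_0}{\sqrt{E-W}}\,d\delta=0 .
\]
We write $d_n=\min(n,N-n)$ for the distance from the ends of the chain.

\begin{theorem}\label{main}
One has $\omega_c\le\Omega<\infty$, and the following statements hold.
\begin{itemize}
\item[(a)] For every $\omega>0$ there is a sequence $\eps_j\to0$ such that every motion of frequency $\omega$ satisfies $\osc\delta_n\le A(\omega)+\eps_j$ whenever $d_n\ge j\ge1$.
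\item[(b)] If $\omega>\Omega$ and $0<\gamma<\gamma(k_1,k_2)$, there is a constant $C$ such that every motion of frequency $\omega$ satisfies
\[
a_n\le Ce^{-\gamma d_n},\qquad |J|\le Ce^{-\gamma N}.
\]
\item[(c)] If $0<\omega<\Omega$, then for every $\kappa<\pi$ close enough to $\pi$ the infinite chain has a travelling wave $\delta_n(t)=y_{i(n)}(\omega t-\kappa n)$ with least period $2\pi/\omega$, mean force $F_0$ and $J>0$.
\end{itemize}
The numbers $\eps_j$ and $C$ are independent of $N$, of the end forces and of the motion.
\end{theorem}

Thus, apart from the edge frequency itself, the set of frequencies that are stopped at all amplitudes is exactly $(\Omega,\infty)$.

\section{Frequency band gaps under arbitrarily large incremental strains}\label{proofs}

\subsection{Comparison with a linear chain}

We first need Wirtinger's inequality after a change of time.

\begin{lemma}\label{wirt}
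Let $g$ be a $2\pi$-periodic $C^1$ function with zero mean, and let $\nu$ be a constant such that $1+\nu g'>0$. Then $Q=\av{g'^2/(1+\nu g')}$ satisfies $Q\ge\av{g^2}$ and $Q\ge\av{|g'|}^2$.
\end{lemma}

\begin{proof}
Put $\zeta=\theta+\nu g(\theta)$ and $v(\zeta)=g(\theta)$. The function $v$ is $C^1$ and $2\pi$-periodic. Since $gg'$ and $g^2g'$ have zero mean, integration over a period gives
\[
\int v\,d\zeta=0,\qquad\int v^2d\zeta=\int g^2d\theta,\qquad
\int\Big(\frac{dv}{d\zeta}\Big)^2d\zeta=\int\frac{g'^2}{1+\nu g'}\,d\theta .
\]
The first claim is therefore Wirtinger's inequality for $v$. The second follows from the Cauchy--Schwarz inequality and $\av{1+\nu g'}=1$.
\end{proof}

For a unit with law $\cF$ and static shortening $\delta_0$, we call $K>0$ an \emph{admissible stiffness} if there is a real $\beta$ such that the secant stiffness $S$ satisfies
\begin{equation}\label{sec}
S(\delta):=\frac{\cF(\delta)-F_0}{\delta-\delta_0}\le K+\beta\,(\cF(\delta)-F_0)
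\end{equation}
at all the shortenings $\delta\ne\delta_0$ that the motion visits. The free constant $\beta$ allows $S$ to exceed $K$ by any amount. Note that $S>0$, and that \eqref{sec} holds for all $\delta<0$ if it holds at $\delta=0$.

\begin{theorem}\label{lin}
Let $K_n$ be admissible for unit $n$, and let $Z_0,\dots,Z_N$ be positive numbers with
\begin{equation}\label{rec}
(\mu/K_n-2)Z_n=Z_{n-1}+Z_{n+1}\quad(0<n<N),\qquad Z_0\ge G_0,\quad Z_N\ge G_N .
\end{equation}
Then $G_n\le Z_n$ and $a_n\le Z_n$ for $0<n<N$. This holds even if all the units have different laws.

In particular, let $K_1,K_2$ be admissible for the odd and even units, and let $\mu>2(K_1+K_2)$. With the notation \eqref{gamma}, one has for $0\le n\le N$
\begin{equation}\label{decay}
a_n\le2F_0\sqrt{\frac{\max_i\alpha_i}{\alpha_{i(n)}}}\,\big(e^{-\gamma n}+e^{-\gamma(N-n)}\big),\qquad
|J|\le\frac{8\pi F_0^2}{M\omega}\sqrt{\frac{\max_i\alpha_i}{\min_i\alpha_i}}\;e^{-\gamma(N-1)} .
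\end{equation}
\end{theorem}

\begin{proof}
Let $\delta_0$ and $\beta$ refer to unit $n$. By \eqref{sec}, $K_n+\beta g_n'>0$ and $(\delta_n-\delta_0)g_n'\ge g_n'^2/(K_n+\beta g_n')$ at all times. Multiply the second equation of \eqref{first} by $-g_n$, average, and integrate by parts. With $Q_n$ as in Lemma \ref{wirt} for $\nu=\beta/K_n$, we get
\begin{equation}\label{virial}
\frac{\mu}{K_n}Q_n\le\mu\av{(\delta_n-\delta_0)g_n'}
=\av{g_n(2g_n-g_{n-1}-g_{n+1})}\le G_n(2G_n+G_{n-1}+G_{n+1}).
\end{equation}
Since $Q_n\ge G_n^2$, it follows that $(\mu/K_n-2)G_n\le G_{n-1}+G_{n+1}$. The ratios $\rho_n=G_n/Z_n$ therefore satisfy
\[
(Z_{n-1}+Z_{n+1})\rho_n\le Z_{n-1}\rho_{n-1}+Z_{n+1}\rho_{n+1}.
\]
Their maximum is attained at an end of the chain, so $G_n\le Z_n$. Inserting this in \eqref{virial} and using \eqref{rec} gives $a_n^2\le Q_n\le Z_n^2$.

The right-hand side of the first inequality in \eqref{decay} solves the recurrence \eqref{rec} and is at least $2F_0$ at both ends. That inequality thus follows from \eqref{apriori}. The second follows from \eqref{flux} with $n=\lceil N/2\rceil$, for which $d_{n-1}+d_n=N-1$.
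\end{proof}

A standing wave is a motion for every $N$ and does not decay. Hence
\begin{equation}\label{upper}
M\Omega^2\le2(K_1+K_2)
\end{equation}
whenever $K_1,K_2$ satisfy \eqref{sec} for all $\delta$. Such constants always exist. Indeed, $S$ is bounded for $\delta\le2\delta_0$ by (H), and $S\le\cF/\delta_0$ for $\delta\ge2\delta_0$, so we may take $\beta=1/\delta_0$ and $K$ large. This proves that $\Omega<\infty$.

\subsection{Comparison with standing waves}\label{rearr}

For a continuous $2\pi$-periodic function $f$, let $f^\#$ be the even periodic function that is nonincreasing on $[0,\pi]$ and has the same distribution as $f$. For $0\le\theta\le\pi$ we put
\[
P_n(\theta)=\int_0^\theta(f_n^\#-F_0)=\frac12\sup_{|X|=2\theta}\int_X(f_n-F_0),
\]
where $X$ ranges over the measurable subsets of a period. Since $f_n\ge0$,
\begin{equation}\label{Pbound}
0\le P_n(\theta)\le F_0(\pi-\theta).
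\end{equation}
We say that $\delta_n$ is \emph{dominated} by a function $\sigma\ge0$ on $[0,\pi]$ if
\[
\delta_n^\#(\theta_1)-\delta_n^\#(\theta_2)\le\int_{\theta_1}^{\theta_2}\sigma
\qquad\text{for all }0\le\theta_1<\theta_2\le\pi .
\]

\begin{lemma}\label{tal}
For $0<n<N$, $\delta_n$ is dominated by $B/\mu$, where
\[
B(\theta)=2P_n(\theta)+P_{n-1}(\pi-\theta)+P_{n+1}(\pi-\theta).
\]
\end{lemma}

\begin{proof}
The function $\delta_n$ is $C^2$ and $-\mu\delta_n''=2f_n-f_{n-1}-f_{n+1}$. The integral of $F_0-f_{n\pm1}$ over $X$ equals that of $f_{n\pm1}-F_0$ over the complement of $X$. Hence $-\mu\int_X\delta_n''\le2B(|X|/2)$.

Let $2m(\tau)$ be the measure of $\{\delta_n>\tau\}$. By Sard's theorem, almost every $\tau$ between the extreme values of $\delta_n$ is a regular value. For such $\tau$ this set is a finite union of arcs, with at least two endpoints. Summing over the endpoints,
\[
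\mu\sum|\delta_n'|=-\mu\int_{\{\delta_n>\tau\}}\delta_n''\le2B(m(\tau)),\qquad
\sum\frac1{|\delta_n'|}=-2m'(\tau).
\]
The product of the two sums is at least $4$, so $-B(m)m'\ge\mu$. The function $\tau\mapsto\int_0^{m(\tau)}B$ is thus nonincreasing, with derivative at most $-\mu$ almost everywhere. For levels $\tau_2<\tau_1$ in this range we obtain
\[
\mu(\tau_1-\tau_2)\le\int_{m(\tau_1)}^{m(\tau_2)}B .
\]
If $\delta_n^\#(\theta_2)<\tau_2<\tau_1<\delta_n^\#(\theta_1)$, then $\theta_1\le m(\tau_1)\le m(\tau_2)\le\theta_2$. Letting $\tau_1\to\delta_n^\#(\theta_1)$ and $\tau_2\to\delta_n^\#(\theta_2)$ proves the claim.
\end{proof}

By \eqref{Pbound}, $B\le2\pi F_0$. Every unit is therefore dominated by the constant $2\pi F_0/\mu$, and
\begin{equation}\label{stroke}
\osc\delta_n\le2\pi^2F_0/\mu .
\end{equation}

Given a continuous $\sigma\ge0$ on $[0,\pi]$, let $y_i[\sigma]$ be the function with derivative $-\sigma$ for which $\cF_i(y_i[\sigma])$ has mean $F_0$. It exists and is unique, because by (H) the mean is a continuous function of the integration constant, ranges from $0$ to $\infty$, and increases strictly where it is positive. Two such profiles must intersect, so in the uniform norm
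\begin{equation}\label{cont}
\|y_i[\sigma]-y_i[\tilde\sigma]\|\le\pi\|\sigma-\tilde\sigma\| .
\end{equation}
We set
\[
H_i[\sigma](\theta)=\int_0^\theta\big(\cF_i(y_i[\sigma])-F_0\big).
\]
This function also satisfies the bounds \eqref{Pbound}.

\begin{lemma}\label{cross}
If $\delta_n$ is dominated by $\sigma$, then $P_n\le H_{i(n)}[\sigma]$. If $\tilde\sigma\le\sigma$, then $H_i[\tilde\sigma]\le H_i[\sigma]$.
\end{lemma}

\begin{proof}
In the first case let $z=\delta_n^\#$ and $i=i(n)$, so that $f_n^\#=\cF_i(z)$. In the second let $z=y_i[\tilde\sigma]$. In both cases $y_i[\sigma]-z$ is nonincreasing on $[0,\pi]$. Hence $\cF_i(y_i[\sigma])-\cF_i(z)$ is nonnegative up to some point and nonpositive after it. Its integral over $[0,\pi]$ is zero, so its integral over each $[0,\theta]$ is nonnegative.
\end{proof}

For a pair $\sigma=(\sigma_1,\sigma_2)$ of nonnegative continuous functions, define
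\[
(\cM\sigma)_i(\theta)=2H_i[\sigma_i](\theta)+2H_{i'}[\sigma_{i'}](\pi-\theta).
\]
By Lemma \ref{cross}, $\cM$ preserves the pointwise order. Moreover $0\le\cM\sigma\le2\pi F_0$. By \eqref{cont}, $\cM$ is continuous and maps bounded sets to uniformly Lipschitz sets.

\begin{lemma}\label{fix}
The nonzero solutions of $\mu\sigma=\cM\sigma$ correspond to the standing waves of frequency $\omega$, with stroke $\int_0^\pi\sigma_1=\int_0^\pi\sigma_2$. Each satisfies $\sigma_i(\theta)\ge c\min(\theta,\pi-\theta)$ for some $c>0$.
\end{lemma}

\begin{proof}
A solution has $\sigma_2(\theta)=\sigma_1(\pi-\theta)$ and vanishes at $0$ and $\pi$. With $\delta=y_1[\sigma_1]$, it follows that $y_2[\sigma_2](\pi-\theta)=D-\delta(\theta)$ for a constant $D$. The equation then reads
\begin{equation}\label{int}
-\mu\delta'(\theta)=2\int_0^\theta[\cF_1(\delta)-\cF_2(D-\delta)] .
\end{equation}
The even periodic extension of $\delta$ solves \eqref{sw}. It is monotone and nonconstant on $[0,\pi]$, so its least period is $2\pi$.

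Conversely, take a standing wave with its maximum at $\theta=0$. By uniqueness and time reversal for \eqref{sw}, it is even, $\delta'<0$ on $(0,\pi)$, and $\delta''\ne0$ at $0$ and $\pi$. Averaging \eqref{sw} shows that $\cF_2(D-\delta)$ has mean $F_0$, and integrating it gives \eqref{int}. So $\sigma_1=-\delta'$ and $\sigma_2(\theta)=\sigma_1(\pi-\theta)$ form a solution, which has the stated lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Put $\sigma^{(1)}_i=2\pi F_0/\mu$ and $\sigma^{(j+1)}=\cM\sigma^{(j)}/\mu$. Since $\sigma^{(2)}\le\sigma^{(1)}$, the sequence is nonincreasing. It is uniformly Lipschitz, so it converges uniformly to a solution $\sigma^{\infty}$ of $\mu\sigma=\cM\sigma$.

We claim that $\delta_n$ is dominated by $\sigma^{(j)}_{i(n)}$ whenever $d_n\ge j$. We have seen this for $j=1$. If it holds for $j$ and $d_n\ge j+1$, Lemma \ref{cross} bounds $P_{n-1}$, $P_n$ and $P_{n+1}$, and gives $B\le(\cM\sigma^{(j)})_{i(n)}$. Lemma \ref{tal} completes the induction.

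Thus $\osc\delta_n\le\int_0^\pi\sigma^{(j)}_{i(n)}$. As $j\to\infty$ this bound tends to $\int_0^\pi\sigma_1^\infty$, which is at most $A(\omega)$ by Lemma \ref{fix}.
\end{proof}

\begin{proof}[Proof that $\Omega\ge\omega_c$]
Let $\omega<\omega_c$ and $\sigma_i=\eps\sin\theta$. As $\eps\to0$, $\cF_i(y_i[\sigma_i])-F_0=k_i\eps\cos\theta+o(\eps)$ uniformly, and the error has zero integral over $[0,\pi]$. Hence
\[
(\cM\sigma)_i=\big(2k_1+2k_2+o(1)\big)\,\eps\sin\theta .
\]
For small $\eps$ we have $\cM\sigma\ge\mu\sigma$ and $\sigma\le\sigma^{(1)}$. By induction $\sigma\le\sigma^{(j)}$ for all $j$. So $\sigma^\infty\ne0$, and there is a standing wave of frequency $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Choose $K_i>k_i$ with $\mu>2(K_1+K_2)$ and $\gamma(K_1,K_2)\ge\gamma$. Inequality \eqref{sec} holds with $\beta=0$ in a neighborhood of $\delta_{0,i}$. Since $A(\omega)=0$, part (a) gives a $j$, independent of $N$ and of the motion, such that all units with $d_n\ge j$ stay in these neighborhoods. Apply \eqref{decay} to the part of the chain formed by these units, and use $a_n\le2F_0$ where $d_n<j$. This gives the bound on $a_n$, and \eqref{flux} gives the bound on $J$.
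\end{proof}

These estimates are not vacuous at large amplitude, since every pair of periodic end forces with mean $F_0$ admits a motion. To see this, take continuous zero-mean functions $g_1,\dots,g_{N-1}$ bounded by $\pi F_0$. Define $\delta_n$ by \eqref{first} and the mean-force condition, and recompute $g_n$ from $\cF_{i(n)}(\delta_n)$. By \eqref{apriori} and the argument used for \eqref{cont}, this is a continuous compact map of a closed convex set into itself. Schauder's theorem gives a fixed point.

\subsection{Travelling waves below the band edge}

We look for even profiles with one crest per period, a class used for monoatomic chains in \cite{Her}.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Extend $y_i=y_i[\sigma_i]$ evenly and $H_i=H_i[\sigma_i]$ oddly, both with period $2\pi$. Then $H_i'=\cF_i(y_i)-F_0$ on $\mathbb R$. Define
\[
(\cM_\kappa\sigma)_i(\theta)=2H_i(\theta)-H_{i'}(\theta-\kappa)-H_{i'}(\theta+\kappa).
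\]
This function is odd and $2\pi$-periodic, so it vanishes at $0$ and $\pi$. Also $\cM_\pi=\cM$ and $|\cM_\kappa\sigma|\le4\pi F_0$.

Since $\omega<\Omega$, Lemma \ref{fix} gives $\mu^*>\mu$ and a nonzero $\sigma^*$ with $\cM\sigma^*=\mu^*\sigma^*$. Consider the nonempty closed convex set
\[
\mathcal C=\{\sigma\in C([0,\pi])^2:\ \sigma^*\le\sigma\le4\pi F_0/\mu\}.
\]
For $\sigma\in\mathcal C$ the profiles $y_i$ are uniformly bounded and uniformly Lipschitz. The same is then true of $H_i'$. The derivative of $\cM_\kappa\sigma-\cM\sigma$ is therefore bounded by $L(\pi-\kappa)$, with $L$ independent of $\sigma$ and $\kappa$. As $\cM\sigma\ge\cM\sigma^*$, we get
\[
\cM_\kappa\sigma\ge\mu^*\sigma^*-L(\pi-\kappa)\min(\theta,\pi-\theta)\ge\mu\sigma^*
\]
for $\kappa$ close to $\pi$, by the lower bound in Lemma \ref{fix}. So $\cM_\kappa/\mu$ is a continuous compact map of $\mathcal C$ into itself, and it has a fixed point by Schauder's theorem.

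At the fixed point, $\delta_n=y_{i(n)}(\theta-\kappa n)$ and $g_n=H_{i(n)}(\theta-\kappa n)$ satisfy the second equation of \eqref{first}, and so define a motion. Each $y_i$ decreases strictly on $[0,\pi]$, so the least period is $2\pi$.

It remains to compute the power. Since $H_i'$ is even and $H_{i'}$ is odd, \eqref{flux} gives
\[
M\omega J=\av{H_i'(\theta)H_{i'}(\theta+\kappa)}=\int_0^\kappa\Gamma,\qquad
\Gamma(\zeta)=\av{H_1'(\theta)H_2'(\theta+\zeta)} .
\]
Both $H_1'$ and $H_2'$ have zero mean and are nonincreasing and nonconstant on $[0,\pi]$. Hence $\Gamma(0)>0$ by Chebyshev's integral inequality, and $\int_0^\pi\Gamma=0$. Up to a constant, each $H_i'$ is a positive superposition of indicator functions of arcs centered at $0$. The overlap of two arcs does not increase as the distance between their centers grows from $0$ to $\pi$, so $\Gamma$ is nonincreasing on $[0,\pi]$. Thus $\kappa\mapsto\int_0^\kappa\Gamma$ is concave, vanishes at $0$ and $\pi$, and has positive initial slope. It is positive for $0<\kappa<\pi$.
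\end{proof}

\section{Tuning the nonlinear band edge with local and global prestress}\label{tuning}

\subsection{Concave tuning curves}

Let $k_i(F)$ be the tangent stiffness of a unit under the static force $F$. A monoatomic chain of such units has the linear cut-off frequency $2\sqrt{k_i(F)/M}$. The shape of this curve, which can be measured with small signals, may settle the behavior at all amplitudes.

\begin{corollary}\label{concave}
Suppose that each $\cF_i$ has a continuous positive derivative for $\delta>0$, and that $F\mapsto\sqrt{k_i(F)}$ is concave. Then $\Omega=\omega_c$ for every $F_0>0$. For every $\omega>\omega_c$, all motions satisfy \eqref{decay} with $K_i=k_i$.
\end{corollary}

\begin{proof}
Drop the index $i$. By concavity, $\sqrt{k(F)}\le\sqrt{k(F_0)}\,[1+\nu(F-F_0)]$ for some $\nu$ and all $F>0$. If $F=\cF(\delta)>0$, then
\[
|\delta-\delta_0|=\Big|\int_{F_0}^F\frac{d\tilde F}{k(\tilde F)}\Big|\ge\frac{|F-F_0|}{k(F_0)\,[1+\nu(F-F_0)]}.
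\]
This is \eqref{sec} with $K=k(F_0)$ and $\beta=\nu K$. It extends to $\delta=0$ by continuity, and hence to $\delta<0$. Theorem \ref{lin}, \eqref{upper} and $\Omega\ge\omega_c$ give the result.
\end{proof}

The corollary covers all power laws $\cF\propto\delta^m$ with $m\ge1$, for which $\sqrt k\propto F^{(m-1)/(2m)}$. For $m=3/2$, letting both ends recede to infinity shows that a uniform precompressed Hertzian chain has no breather of any amplitude with frequency above its cut-off.

\subsection{Response of the tensegrity unit}

We now consider the regular three-bar prism of \cite{A18,FCA}, with height $h$, twist angle $\phi$ and base-string length $\ell$. With $\psi=\phi-5\pi/6$, the lengths of the bars and cross-strings satisfy
\begin{equation}\label{geom}
b^2=h^2+\tfrac23\ell^2(1-\cos\phi),\qquad s^2=b^2-\tfrac2{\sqrt3}\ell^2\cos\psi .
\end{equation}
The elastic energy is
\[
U=\tfrac32k_s(s-s_N)^2+3k_\ell(\ell-\ell_N)^2+\tfrac32k_b(b-b_N)^2,
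\]
where the subscript $N$ here marks natural lengths. The local prestrain $p\ge0$ is set through $b_N$. The unloaded configuration has $\psi=0$, $s=s_N(1+p)$ and height $\bar h$, and depends analytically on $p$. The shortening is $\delta=\bar h-h$. In the rigid-elastic model $\ell$ and $b$ do not change under load, and we put $1/k_\ell=1/k_b=0$.

The linear-plus-cubic character of the response is known \cite{OW,FCA}. We derive it in the form that we need.

\begin{lemma}\label{law}
In both models, for small $\delta\ge0$ and $p\ge0$,
\begin{equation}\label{expand}
\cF(\delta)=c_1p\,\delta+c_3\delta^3+p^2\delta R_1+p\,\delta^2R_2+\delta^4R_3,
\end{equation}
where $R_1,R_2,R_3$ are analytic in $(\delta,p)$ near the origin. With all lengths evaluated in the stress-free configuration,
\[
c_1=\frac{36\sqrt3\,k_sh^2}{\ell^2},\qquad c_3=\frac{648\,k_eh^4}{\ell^4s^2},\qquad
\frac1{k_e}=\frac1{k_s}+\frac{2\ell^2}{3s^2k_\ell}+\frac{b^2}{s^2k_b}.
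\]
\end{lemma}

\begin{proof}
Use $(\ell,b,h)$ as coordinates. In the stress-free configuration the Hessian of $U$ in $(\ell,b)$ is positive definite. The equilibrium values of $\ell$ and $b$ are therefore analytic in $(\delta,p)$. Let $T=k_s(s-s_N)$. By \eqref{geom}, $\partial\phi/\partial h=-3h/(\ell^2\sin\phi)$, and so
\begin{equation}\label{force}
\cF=-\frac{\partial U}{\partial h}=3\sqrt3\,\frac{Th\sin\psi}{s\sin\phi}.
\end{equation}

Let $p=0$. Both $T$ and $\partial s/\partial h$ vanish at $\delta=0$, and so do $U_{h\ell}$ and $U_{hb}$. Hence the changes $\Delta\ell$ and $\Delta b$ are $O(\delta^2)$, and $\psi=6h\delta/\ell^2+O(\delta^2)$. Up to $O(\delta^3)$, the equilibrium equations and \eqref{geom} give
\[
\Delta\ell=\frac{T\ell}{\sqrt3\,sk_\ell},\qquad\Delta b=-\frac{Tb}{sk_b},\qquad
\frac T{k_s}=\frac{\ell^2\psi^2}{2\sqrt3\,s}+\frac bs\Delta b-\frac{2\ell}{\sqrt3\,s}\Delta\ell .
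\]
Thus $T=k_e\ell^2\psi^2/(2\sqrt3\,s)+O(\delta^3)$, and \eqref{force} gives $\cF=c_3\delta^3+O(\delta^4)$.

For general $p$ we have $\psi=0$ and $T=k_ss_Np$ at $\delta=0$. Then \eqref{force} gives $\cF(0)=0$ and $\cF'(0)=c_1p+O(p^2)$. Grouping the remaining Taylor terms yields \eqref{expand}.
\end{proof}

\subsection{Monoatomic and biatomic chains}\label{chains}

Let the two kinds of units have prestrains $p_1,p_2$. Let their laws agree with \eqref{expand} on a fixed interval $[0,\delta_{\max}]$ and satisfy (H). The balance between local and global prestress is measured by
\[
\lambda_i=\frac{c_1p_i}{c_3\,\delta_{0,i}^2}.
\]

\begin{theorem}\label{prism}
For every $\eps>0$ there is $\eta>0$ such that the following statements hold whenever $p_i<\eta$ and $\delta_{0,i}<\eta\,\delta_{\max}$ for $i=1,2$.
\begin{itemize}
\item[(a)] $\omega_c\le\Omega\le1.022\,\omega_c$.
\item[(b)] If $\lambda_1,\lambda_2\le3-\eps$, then $\Omega=\omega_c$, and for every $\omega>\omega_c$ all motions satisfy \eqref{decay} with $K_i=k_i$.
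\item[(c)] If the chain is monoatomic and $\lambda>9+\eps$, then $\Omega>\omega_c$.
\end{itemize}
For the cubic laws $\cF_i=c_1p_i\delta+c_3\delta^3$ ($\delta\ge0$), these statements hold with $\eps=0$ for all $p_i\ge0$ and $F_0>0$.
\end{theorem}

\begin{proof}
\emph{Parts (a) and (b), cubic laws.} Drop the index $i$, and choose units with $\delta_0=c_3=1$. For $\delta\ge0$,
\[
\cF=\lambda\delta+\delta^3,\qquad F_0=\lambda+1,\qquad k=\lambda+3,\qquad S=\lambda+1+\delta+\delta^2 .
\]
For any smooth law write $\cF-F_0=kx+qx^2+r(x)x^3$, where $x=\delta-\delta_0$ and $q=\cF''(\delta_0)/2$. With $K=k$ and $\beta=q/k$, inequality \eqref{sec} is equivalent to
\begin{equation}\label{test}
q^2-r(x)(k-qx)\ge0 .
\end{equation}
For the cubic law the left-hand side is $3-\lambda+3\delta$. So $K=k$ is admissible if $\lambda\le3$, and (b) follows as in Corollary \ref{concave}.

If $\lambda>3$, put $w=\sqrt{1+\lambda}$, $\beta=1/(2w-2)$ and $K=(1+\lambda)(1+\beta)$. Then
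\[
K+\beta(\cF-F_0)-S=\beta\delta(\delta-w+1)^2\ge0,\qquad
\frac Kk-1=\frac{(w-2)^2}{2(w-1)(w^2+2)}<\frac1{23}.
\]
The last inequality says that $2w^3-25w^2+96w-96>0$ for $w\ge2$. This polynomial equals $12$ at $w=2$ and $224/27$ at its only local minimum $w=16/3$. By \eqref{upper}, $\Omega/\omega_c\le\sqrt{24/23}<1.022$.

\emph{Parts (a) and (b), exact laws.} Measure shortenings in units of $\delta_0$ and forces in units of $c_1p\delta_0+c_3\delta_0^3$. By \eqref{expand}, the law differs from $(\lambda\delta+\delta^3)/(1+\lambda)$ by $O(\eta)$ in $C^3([0,11])$, uniformly in $\lambda\ge0$. In particular, in the original units, $F_0/k_i\le(1+O(\eta))\delta_{0,i}$. For $\omega\ge\omega_c$ and small $\eta$, \eqref{stroke} gives
\[
\osc\delta_n\le\frac{\pi^2F_0}{k_1+k_2}\le10\,\delta_{0,i(n)} .
\]
It therefore suffices to check \eqref{sec} on the rescaled interval $[0,11]$.

There $S$ and $\cF-F_0$ differ from their cubic counterparts by $O(\eta)$. The constants $\beta$ chosen above lie in $[0,1]$ and are unaffected by the force scale, and the rescaled $k$ is at least $1-O(\eta)$. So each unit has an admissible $K\le(24/23+O(\eta))k$. For small $\eta$, Theorem \ref{lin} then excludes standing waves with $\omega>1.022\,\omega_c$, which proves (a). If $\lambda\le3-\eps$, the left-hand side of \eqref{test} is
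\[
\frac{3-\lambda+3\delta}{(1+\lambda)^2}+O(\eta)\ge\frac\eps{16}-O(\eta)>0,
\]
which proves (b).

\emph{Part (c).} Put $\delta=D/2+x$ in \eqref{sw}, so that
\[
M\ddot x=-4\cF'(D/2)\,x-\tfrac23\cF'''(D/2)\,x^3+O(x^5).
\]
For an oscillation of small amplitude $\varrho$, the mean force is below $F_0$ at $D/2=\delta_0-\varrho$ and above it at $D/2=\delta_0+\varrho$. It equals $F_0$ at an intermediate value, which satisfies $D/2=\delta_0-\cF''(\delta_0)\varrho^2/(4k)+o(\varrho^2)$. The standard frequency expansion of the Duffing oscillator gives
\[
M\omega^2=4k+\frac{k\cF'''(\delta_0)-2\cF''(\delta_0)^2}{2k}\,\varrho^2+o(\varrho^2).
\]
Up to a positive factor, the coefficient of $\varrho^2$ is the one in the breather criterion of \cite{Jam}. By \eqref{expand}, its numerator equals
\[
6c_3^2\delta_0^2\,[\lambda-9+(1+\lambda)O(\eta)],
\]
with no error term for the cubic law. It is positive under the hypothesis, so $\Omega>\omega_c$.
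\end{proof}

For the cubic law, $F_0=(1+\lambda)\lambda^{-3/2}F_p$, where $F_p=(c_1p)^{3/2}c_3^{-1/2}$. The linear edge of a monoatomic chain is thus exact at all amplitudes if $F_0\ge4F_p/(3\sqrt3)$, and it is not exact if $F_0<10F_p/27$. Units without local prestress, such as those simulated in \cite{A18}, have $\lambda=0$. Under small precompression their band edge does not move with the amplitude, even though they stiffen.

The gap between the acoustic and optical branches behaves differently. It lies below $\omega_c$, so by Theorem \ref{main}(c) each of its frequencies is transmitted by a wave of finite amplitude, which may involve loss of contact. The stroke of the wave constructed above is at most $4\pi^2F_0/\mu<2\pi^2F_0/k_1$. For small prestress the shortenings therefore stay below $\delta_{\max}$, and the wave does not depend on how the law is continued.

\section{Concluding remarks}\label{concl}

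We have found the exact stop band of monoatomic and biatomic tensegrity chains for periodic motions of unrestricted amplitude. Its edge is given by the oscillator \eqref{sw}. For prisms under small prestress it lies within $2.2\%$ of the linear edge, so the linear tuning rule for the upper gap remains accurate at any amplitude. The gap between the acoustic and optical branches gives no such guarantee.

The results concern steady periodic regimes at a prescribed mean force. They say nothing about the stability of these regimes, or about transient, quasi-periodic or chaotic motions. A subharmonic response is covered at its own fundamental frequency: a drive at $\omega$ can cross a long chain through a subharmonic of order $j$ only if $\omega/j\le\Omega$. We have not computed the constant $\eta$ of Theorem \ref{prism} for a particular prototype. For $3<\lambda\le9$, deciding whether $\Omega=\omega_c$ requires evaluating the quadratures of Sect.\ \ref{model}.

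Natural extensions are the exact edge of chains with more than two units per cell, to which Theorem \ref{lin} already applies, and of chains in which axial and twisting motions are coupled.

\end{document}
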